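\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\def\phi{\varphi}

\begin{document}

\begin{abstract}
Let $H\geq0$ be a self-adjoint operator in $L^2(\R^d)$ whose heat semigroup has a local smoothing property and algebraic decay off the diagonal. D'Ancona and Nicola proved that $e^{-itH}\phi(2^{-k}H)$ has norm $O\big((1+2^k|t|)^{d|1/2-1/p|}\big)$ on $L^p$, for $\phi\in C_c^\infty(\R)$ and $p$ in a closed interval determined by the smoothing. We give a short, self-contained proof of this theorem. It rests on Gronwall's inequality for one commutator with a slowly varying weight, and it needs no iterated commutators, resolvents, rescaling or interpolation.
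\end{abstract}

\title[Sharp $L^p$ estimates for Schr\"odinger groups]{A short proof of the sharp $L^p$ estimates for Schr\"odinger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $p\neq2$, the free Schr\"odinger propagator becomes bounded on $L^p(\R^d)$ once the frequencies are cut off, and its norm then grows like $|t|^{d|1/2-1/p|}$; see \cite{BTW}. D'Ancona and Nicola \cite{DN} showed that the same upper bound holds, uniformly over all dyadic frequency scales, when $-\Delta$ is replaced by an operator about which one knows only two weak estimates for the heat semigroup. The purpose of this note is to give an elementary proof of their theorem.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\|\cdot\|_{p\to q}$ for operator norms, and $\cQ_j$ for the family of dyadic cubes of side $2^{-j}$.

\medskip\noindent
{\bf Assumption (H).} {\it The operator $H$ is self-adjoint and non-negative in $L^2(\R^d)$. For some $p_0\in[1,2)$, $m>0$ and some real $N\geq1$ with $N>d/2$, the bounds
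\begin{equation}\label{H1}
\sup_{Q'\in\cQ_j}\sum_{Q\in\cQ_j}\|\one_Qe^{-tH}\one_{Q'}\|_{p_0\to p_0'}\lesssim 2^{jd(1/p_0-1/p_0')},
\end{equation}
\begin{equation}\label{H2}
\sup_{Q'\in\cQ_j}\sum_{Q\in\cQ_j}\big(1+2^j\operatorname{dist}(Q,Q')\big)^N\|\one_Qe^{-tH}\one_{Q'}\|_{2\to2}\lesssim1
\end{equation}
hold uniformly in $t>0$ and $j\in\Z$ with $2^{-j}\leq t^{1/m}<2^{-j+1}$.}
\medskip

The hypothesis of \cite{DN} is the case $N=\lfloor d/2\rfloor+1$, and with this choice the following statement is \cite[Theorem 1.1]{DN}. Allowing other values of $N$ costs nothing in our argument.

\begin{theorem}\label{main}
Let $H$ satisfy {\bf (H)}, let $p_0\leq p\leq p_0'$, and put $s=d\big|\frac12-\frac1p\big|$. Then
\begin{equation}\label{goal}
\|e^{-itH}\phi(2^{-k}H)f\|_p\lesssim(1+2^k|t|)^s\|f\|_p,\qquad k\in\Z,\ t\in\R,
\end{equation}
with one constant for all $\phi$ in a given bounded subset of $C_c^\infty(\R)$.
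\end{theorem}

As usual, \eqref{goal} is proved for $f\in L^2\cap L^p$. The operator then extends to $L^p$ by density, or by transposition if $p=\infty$.

The proof in \cite{DN} follows Jensen and Nakamura \cite{JN94,JN95}. After a rescaling, it first establishes the $L^p$ boundedness of $\phi(H)$. It then estimates the commutators of $(I+H)^{-\nu}e^{-itH}$ with the coordinates, up to order $\lfloor d/2\rfloor+1$, by an induction in which $\nu$ roughly doubles at each step. A commutator criterion on amalgam spaces and interpolation finish the argument. Iterated commutators are also the basis of the extension to spaces of homogeneous type in \cite{BDN} and of the endpoint Sobolev estimates in \cite{CDFLY}. They are used again by Chen, Ouhabaz, Sikora and Yan \cite{COSY}, who estimate $e^{itA}A$ for a bounded self-adjoint operator $A$ with polynomial off-diagonal decay; kernels with such decay had been studied earlier by Hebisch \cite{Heb}. Under generalized Gaussian bounds there is a quick deduction of the truncated estimate from the complex time estimates of Blunck \cite{Blu} and a multiplier theorem, see \cite{CDLY}. That route relies on exponential decay, which {\bf (H)} does not provide.

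Our proof has three ingredients. Let $L=2^{-k}H$.

First, on the support of $\phi$ we may replace $L$ by a bounded operator $g(L)$, where $g\in C_c^\infty(\R)$. This makes the resolvent powers, and the induction that handles them, unnecessary.

Second, we commute only once, with a polynomially decaying weight $W$ that varies on a large scale $R$. The commutator $[W,g(L)]$ has size $O(1/R)$ relative to $W$. By Gronwall's inequality, $e^{-i\tau g(L)}$ is therefore uniformly bounded in the norm $\|Wf\|_2$ for $|\tau|\leq R$. The same application of Gronwall's inequality is what carries the commutator bound over from $e^{-L}$ to $g(L)$.

Third, for $p\geq2$, summing the weighted estimate over the translates of $W$ gives the factor $R^s$ directly.

Several of these devices are borrowed. The passage through amalgam spaces, Duhamel's formula for the commutator, and Fourier inversion in a bounded function of $H$ all appear in \cite{JN94,JN95,DN}. The last goes back at least to Dixmier \cite{Dix}, and we apply it to the heat operator at a single time, as in \cite{COSY}. Treating conjugation by a slowly varying weight as a small perturbation is the method of Combes and Thomas \cite{CT} and Davies \cite{Dav}, where the weights are exponential. Energy truncation combined with a slowly varying spatial cut-off is standard in maximal velocity estimates, see \cite{APSS}, and summing over translates of a weight is a familiar step in Fourier analysis. Our contribution is to combine these ideas into a proof of Theorem \ref{main}; we are not aware of an earlier proof along these lines.

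Section 2 fixes the notation and contains the passage from weighted $L^2$ estimates to $L^p$ estimates. Section 3 proves the commutator bound, and Section 4 deduces Theorem \ref{main}. Two remarks on the hypotheses are collected in Section 5.

\section{Preliminary results}

\subsection{The assumption at a fixed scale}
Fix $k\in\Z$, let $j$ be the integer with $2^{-j}\leq2^{-k/m}<2^{-j+1}$, and set
\[
L=2^{-k}H,\qquad B=e^{-L},\qquad v=2^{-jd}.
\]
No implicit constant below depends on $k$. For $a\in\Z^d$, let $\one_a$ be the indicator function of the cube $Q_a=2^{-j}(a+[0,1)^d)$, which has volume $v$, and let $|a|=\max_i|a_i|$. Since $|a-b|\leq1+2^j\operatorname{dist}(Q_a,Q_b)$, assumption {\bf (H)} at time $2^{-k}$ shows that the matrices
\begin{equation}\label{matrices}
\begin{aligned}
\alpha_{ab}&=v^{1/p_0-1/p_0'}\,\|\one_aB\one_b\|_{p_0\to p_0'},\\
\beta_{ab}&=(1+|a-b|)^N\,\|\one_aB\one_b\|_{2\to2}
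\end{aligned}
\end{equation}
have column sums $\lesssim1$. They are symmetric, because $B=B^*$. By Schur's test, \emph{both matrices have norm $\lesssim1$ on $\ell^p(\Z^d)$ for $1\leq p\leq\infty$}. This is all that we shall use of \eqref{H1} and \eqref{H2}.

\subsection{Amalgam spaces}
For $f\in L^2$ and $2\leq p\leq\infty$, put
\[
\|f\|_{X^p}=\big\|\big(\|\one_af\|_2\big)_{a\in\Z^d}\big\|_{\ell^p}.
\]

\begin{lemma}\label{smoothing}
If $2\leq p\leq p_0'$ and $f\in L^2$, then
\[
\|f\|_{X^p}\leq v^{1/2-1/p}\|f\|_p,\qquad \|Bf\|_p\lesssim v^{1/p-1/2}\|f\|_{X^p}.
\]
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality on each cube. H\"older's inequality on $Q_a$ and on $Q_b$ also gives
\[
\|\one_aB\one_b\|_{2\to p}\leq v^{1/p-1/p_0'}\,\|\one_aB\one_b\|_{p_0\to p_0'}\,v^{1/p_0-1/2}=v^{1/p-1/2}\alpha_{ab}.
\]
Hence $\|\one_aBf\|_p\leq v^{1/p-1/2}\sum_b\alpha_{ab}\|\one_bf\|_2$, and it remains to take the $\ell^p$ norm in $a$.
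\end{proof}

\subsection{A weighted criterion for boundedness on $X^p$}
For $R\geq1$ and $c\in\Z^d$, define
\[
w_R(a)=(1+|a|/R)^{-N},\qquad W_{R,c}=\sum_{a\in\Z^d}w_R(a-c)\one_a.
\]
We regard the step function $W_{R,c}$ as a bounded multiplication operator on $L^2$.

\begin{proposition}\label{criterion}
Let $U$ be a bounded operator on $L^2$. Suppose that, for some $R\geq1$ and $K>0$,
\[
\|W_{R,c}Uf\|_2\leq K\|W_{R,c}f\|_2\qquad\text{for all }c\in\Z^d,\ f\in L^2.
\]
Then $\|Uf\|_{X^p}\lesssim KR^{d(1/2-1/p)}\|f\|_{X^p}$ for $2\leq p\leq\infty$ and $f\in L^2$.
\end{proposition}

\begin{proof}
Put $r=p/2\geq1$, $\omega=w_R^2$ and $h_f(a)=\|\one_af\|_2^2$. Then $\|h_f\|_{\ell^r}=\|f\|_{X^p}^2$, and the hypothesis says that
\[
\omega*h_{Uf}\leq K^2\,\omega*h_f\qquad\text{on }\Z^d.
\]
Every sequence $h\geq0$ satisfies
\[
\|\omega\|_{\ell^r}\|h\|_{\ell^r}\leq\|\omega*h\|_{\ell^r}\leq\|\omega\|_{\ell^1}\|h\|_{\ell^r}.
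\]
The upper bound is Young's inequality. The lower bound follows from $(\sum x_i)^r\geq\sum x_i^r$ for $x_i\geq0$ if $r<\infty$, and from $\omega*h\geq h$ if $r=\infty$. Therefore
\[
\|\omega\|_{\ell^r}\|Uf\|_{X^p}^2\leq K^2\|\omega\|_{\ell^1}\|f\|_{X^p}^2.
\]
Finally, $\|\omega\|_{\ell^1}\lesssim R^d$ because $2N>d$, and $\|\omega\|_{\ell^r}\gtrsim R^{2d/p}$ because $\omega(a)\geq4^{-N}$ for $|a|\leq R$.
\end{proof}

\section{A commutator bound for $\psi(L)$}

\begin{definition}
A bounded operator $A$ on $L^2$ is \emph{almost local, with constant $M$,} if for every $W=W_{R,c}$, with $R\geq1$ and $c\in\Z^d$,
\[
\|[W,A]f\|_2\leq\frac MR\,\|Wf\|_2,\qquad f\in L^2.
\]
\end{definition}

The aim of this section is the following result.

\begin{theorem}\label{calculus}
For $\psi\in C_c^\infty(\R)$ the operator $\psi(L)$ is almost local. The constant is uniform in $k$, and in $\psi$ on bounded subsets of $C_c^\infty(\R)$.
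\end{theorem}

We start with the heat operator.

\begin{lemma}\label{heat}
The operator $B$ is almost local, with constant $\lesssim1$.
\end{lemma}

\begin{proof}
Let $W=W_{R,c}$, $w(a)=w_R(a-c)$ and $\delta=R^{-1}(1+|a-b|)^N$. By the triangle inequality and the convexity of $x\mapsto(1+x)^N$,
\[
\frac{w(a)}{w(b)}\leq\Big(1+\frac{|a-b|}R\Big)^N\leq1+\delta.
\]
Exchanging $a$ and $b$ gives $w(a)/w(b)\geq(1+\delta)^{-1}\geq1-\delta$. Thus $|w(a)-w(b)|\leq\delta\,w(b)$. Since $\one_a[W,B]\one_b=(w(a)-w(b))\one_aB\one_b$, we obtain
\[
\|\one_a[W,B]f\|_2\leq\frac1R\sum_b\beta_{ab}\|\one_bWf\|_2,
\]
with $\beta_{ab}$ as in \eqref{matrices}. Now take the $\ell^2$ norm in $a$.
\end{proof}

The next lemma will be used twice, once for $B$ and once for a truncation of $L$.

\begin{lemma}\label{group}
Let $A$ be self-adjoint and almost local with constant $M$, and let $\xi\in\R$. Then
\begin{itemize}
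\item[(a)] $\|W_{R,c}\,e^{i\xi A}f\|_2\leq e^{M|\xi|/R}\|W_{R,c}f\|_2$ for all $R\geq1$, $c\in\Z^d$, $f\in L^2$;
\item[(b)] $e^{i\xi A}$ is almost local with constant $Me^M(1+|\xi|)^{N+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $A$ by $-A$ if necessary, we may assume $\xi\geq0$. Let $W=W_{R,c}$. Differentiating $e^{i(\xi-\sigma)A}We^{i\sigma A}$ in $\sigma$, which is legitimate since all operators are bounded, gives
\[
[W,e^{i\xi A}]=i\int_0^\xi e^{i(\xi-\sigma)A}[W,A]e^{i\sigma A}\,d\sigma.
\]
As $e^{i(\xi-\sigma)A}$ is unitary, it follows that
\begin{equation}\label{duhamel}
\|[W,e^{i\xi A}]f\|_2\leq\frac MR\int_0^\xi\|We^{i\sigma A}f\|_2\,d\sigma.
\end{equation}
Since $\|We^{i\xi A}f\|_2\leq\|Wf\|_2+\|[W,e^{i\xi A}]f\|_2$, Gronwall's inequality yields (a).

For (b), we apply (a) at the larger scale $S=(1+\xi)R$. The weight $W'=W_{S,c}$ satisfies $W\leq W'\leq(1+\xi)^NW$ pointwise. Hence, for $0\leq\sigma\leq\xi$,
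\[
\|We^{i\sigma A}f\|_2\leq\|W'e^{i\sigma A}f\|_2\leq e^M\|W'f\|_2\leq e^M(1+\xi)^N\|Wf\|_2.
\]
Inserting this in \eqref{duhamel} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{calculus}]
Let $F(\mu)=\psi(-\log\mu)$ for $\mu>0$ and $F(\mu)=0$ for $\mu\leq0$. When $\psi$ ranges over a bounded subset of $C_c^\infty(\R)$, so does $F$. By the spectral theorem and Fourier inversion,
\[
\psi(L)=F(B)=\frac1{2\pi}\int_\R\widehat F(\xi)\,e^{i\xi B}\,d\xi.
\]
By Lemma \ref{heat} and Lemma \ref{group}(b), $\psi(L)$ is almost local with constant $\lesssim\int_\R|\widehat F(\xi)|(1+|\xi|)^{N+1}\,d\xi$. This integral is bounded uniformly for such $F$.
\end{proof}

\section{Proof of the main result}

Let $\phi$ range over a bounded subset of $C_c^\infty(\R)$. The supports of these functions lie in a common compact interval, and we fix a real $g\in C_c^\infty(\R)$ with $g(\lambda)=\lambda$ on that interval. Put
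\[
\psi(\lambda)=e^\lambda\phi(\lambda),\qquad\tau=2^kt,\qquad R=1+|\tau|.
\]
By the spectral theorem,
\[
T:=e^{-itH}\phi(2^{-k}H)=BU,\qquad\text{where}\quad U=e^{-i\tau g(L)}\psi(L).
\]
By Theorem \ref{calculus}, the self-adjoint operator $g(L)$ and the operator $\psi(L)$ are almost local, with a common constant $M$ independent of $k$ and $\phi$. Since $|\tau|\leq R$, Lemma \ref{group}(a) gives, for every $W=W_{R,c}$,
\begin{align*}
\|WUf\|_2&\leq e^M\|W\psi(L)f\|_2\\
&\leq e^M\big(\|\psi(L)Wf\|_2+\|[W,\psi(L)]f\|_2\big)\\
&\leq e^M\big(\sup|\psi|+M\big)\|Wf\|_2.
\end{align*}
Thus Proposition \ref{criterion} applies to $U$ with $K\lesssim1$. Together with Lemma \ref{smoothing}, it shows that for $2\leq p\leq p_0'$ and $f\in L^2\cap L^p$,
\[
\|Tf\|_p\lesssim v^{1/p-1/2}\|Uf\|_{X^p}\lesssim v^{1/p-1/2}R^s\|f\|_{X^p}\leq R^s\|f\|_p.
\]
This is \eqref{goal} for $2\leq p\leq p_0'$. The range $p_0\leq p\leq2$ follows by duality, because $T^*=e^{itH}\overline\phi(2^{-k}H)$ has the same form as $T$, and $s$ takes the same value at $p$ and $p'$. Theorem \ref{main} is proved.\qed

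\section{Examples and concluding remarks}

\subsection{Polynomial bounds on the heat kernel}
Suppose that $H\geq0$ is self-adjoint and that its heat kernel satisfies
\[
|p_t(x,y)|\lesssim t^{-d/m}\big(1+t^{-1/m}|x-y|\big)^{-d-\gamma},\qquad t>0.
\]
For $j$ and $t$ as in {\bf (H)} and $Q,Q'\in\cQ_j$, we then have
\[
\|\one_Qe^{-tH}\one_{Q'}\|_{2\to2}\leq2^{-jd}\|\one_Qe^{-tH}\one_{Q'}\|_{1\to\infty}\lesssim\big(1+2^j\operatorname{dist}(Q,Q')\big)^{-d-\gamma}.
\]
So \eqref{H1} holds with $p_0=1$ if $\gamma>0$, and \eqref{H2} holds for every $N<\gamma$. Theorem \ref{main} therefore applies, for all $1\leq p\leq\infty$, as soon as $\gamma>\max\{1,d/2\}$. The value of $N$ used in \cite{DN} leads to the condition $\gamma>\lfloor d/2\rfloor+1$.

\subsection{Semibounded operators}
For a given $k$, the proof uses \eqref{H1} and \eqref{H2} only at the time $2^{-k}$, and it uses the sign of $H$ only to know that $B$ is bounded. Consequently, if $H$ is self-adjoint, bounded from below, and satisfies \eqref{H1} and \eqref{H2} for $0<t\leq1$, then \eqref{goal} holds for all $k\geq0$. This is the situation of the magnetic Schr\"odinger operators with Kato class potentials in \cite[Section 5]{DN}.

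\end{document}
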